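\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
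\newcommand{\tq}{\mathfrak q}
\newcommand{\sif}{\mathfrak f}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}

\title{The number of multiplicative groups $(\Z/n\Z)^\times$ and their multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For each positive integer~$n$, the invertible residue classes modulo~$n$ form an abelian group $U(n)=(\Z/n\Z)^\times$ of order $\varphi(n)$. We call a finite abelian group~$G$ a \emph{multiplicative group} if $G\cong U(n)$ for some~$n$. Each such~$n$ is a \emph{modulus} of~$G$, and the number $A(G)$ of moduli is the \emph{multiplicity} of~$G$. Isomorphic groups are always identified, and $\Z_d$ denotes the cyclic group of order~$d$. Among the abelian groups of order~$8$, for instance, $\Z_2\times\Z_4$ has the four moduli $15,16,20,30$, the group $\Z_2^3$ has the single modulus~$24$, and $\Z_8$ has none.

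Much is known about $U(n)$ when~$n$ is chosen at random. Erd\H os, Pomerance, and Schmutz~\cite{EPS} found the typical size of its exponent. There are asymptotic counts of the moduli for which it has a given least invariant factor~\cite{CM}, has a given Sylow subgroup~\cite{DM}, or avoids a given subgroup~\cite{HM}. Martin and Simpson~\cite{MS} discovered that its invariant factors almost always follow one universal profile. All of these results count a group once for each of its moduli. They leave open three basic questions about the groups themselves: how many there are, how often each one is repeated, and what a typical one looks like after the repetitions are removed. This article answers all three.

Let $M(x)$ be the number of multiplicative groups of order at most~$x$, and let $M^*(x)$ be the number of different groups $U(n)$ with $n\le x$. Write $\log_k$ for the $k$th iterate of the logarithm, and put
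\begin{align*}
F(x)&=\frac{x}{\log x}\exp\bigl(C(\log_3x-\log_4x)^2+D\log_3x-(D+\tfrac12-2C)\log_4x\bigr),\\
\theta=\theta(x)&=2C(\log_3x-\log_4x),
\end{align*}
where $C=0.8178\ldots$ and $D=2.1769\ldots$ are given in Definition~\ref{def:constants} below.

\begin{theorem}\label{thm:count}
There are continuous positive functions $\Psi$ and $\Psi^*$ of period~$1$ such that, as $x\to\infty$,
\[
M(x)\sim\Psi(\theta)F(x)\qquad\text{and}\qquad M^*(x)\sim\Psi^*(\theta)F(x).
\]
\end{theorem}

The closest earlier work concerns the number $V(x)$ of totients up to~$x$, that is, the number of \emph{orders} of multiplicative groups. Erd\H os~\cite{E35} proved that $V(x)=x/(\log x)^{1+o(1)}$, Maier and Pomerance~\cite{MP} found the constant~$C$, and Ford~\cite{F98} proved that $V(x)\asymp F(x)$. An asymptotic formula for $V(x)$ appears in a recent preprint of OpenAI~\cite{OAV}. Clearly $M(x)\ge V(x)$, and H\"older's inequality gives $M(x)\le x/(\log x)^{1+o(1)}$; we know of no sharper earlier estimate for $M(x)$. Theorem~\ref{thm:count} shows that a totient is, on average, the order of only boundedly many multiplicative groups. It also shows that $M(cx)\sim cM(x)$ for each fixed $c>0$.

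Our proofs do not use these estimates for $V(x)$. They apply to totients as well as to groups, and they determine the exponent of decay in the distribution of totient multiplicities (Theorem~\ref{thm:totients}).

\subsection{Definitions of the constants and periodic functions}

The constants are those of~\cite{MP,F98}.

\begin{defn}\label{def:constants}
For $j\ge1$ let $a_j=\int_j^{j+1}\log t\,dt=(j+1)\log(j+1)-j\log j-1$. Let $\rho=0.5425\ldots$ be the positive solution of $\sum_{j\ge1}a_j\rho^j=1$, and set
\[
\lambda=\log\frac1\rho,\qquad \gamma=\Bigl(\sum_{j\ge1}ja_j\rho^j\Bigr)^{-1},\qquad C=\frac1{2\lambda},\qquad D=\frac{1+\log(\lambda/\gamma)}\lambda-\frac12 .
\]
Define $g_0=1$ and $g_j=\sum_{i=1}^ja_ig_{j-i}$ for $j\ge1$, and let $\kappa=\sqrt{\lambda/(2\pi)}\prod_{j\ge1}(\gamma\rho^{-j}/g_j)$.
\end{defn}

We measure primes on a doubly logarithmic scale.

\begin{defn}\label{def:heights}
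The \emph{height} of a prime~$p$ is $u(p)=\max\{1,\lceil\log_2p\rceil\}$, and $\cP_m$ is the set of primes of height~$m$. We factor a positive integer as $n=p_0p_1\cdots p_{k-1}$, with $p_0\ge p_1\ge\cdots$ prime and $k=\Omega(n)$. We write $u_i=u_i(n)=u(p_i)$, with $u_i=0$ for $i\ge k$. The \emph{tails} of~$n$ are the integers $n_i=p_i\cdots p_{k-1}$, with $n_i=1$ for $i\ge k$.
\end{defn}

\begin{defn}\label{def:Phi}
Let $\cM$ be the set containing the least modulus of each multiplicative group. For a function $w\colon\cM\to[0,1]$ and a real number~$t$, define
\[
\Phi_w(t)=\kappa\, e^{-\lambda t^2/2+(1-\lambda D)t}\sum_{r\in\cM}\frac{w(r)}{\varphi(r)}\exp\Bigl(-\frac\gamma\lambda\rho^t\beta(r)\Bigr),\qquad
\beta(r)=\sum_{i,j\ge0}u_i(r)a_{i+j+1}\rho^j .
\]
\end{defn}

We will prove that $\Psi(t)$ and $\Psi^*(t)$ are the limits of $\Phi_w(t+h)$, as $h\to\infty$ through the integers, for $w(r)=1$ and $w(r)=\varphi(r)/r$ respectively. We do not decide whether these limits are constant.

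\subsection{Multiplicities of groups and of totients}

Carmichael conjectured that no totient has exactly one preimage under~$\varphi$, and this remains open. Sierpi\'nski conjectured that every $k\ge2$ occurs as a number of preimages; this was proved by Ford and Konyagin~\cite{FK} for even~$k$ and by Ford~\cite{F99} in general. For groups, every multiplicity occurs, and each can be counted asymptotically.

\begin{ex}
A positive proportion of multiplicative groups determine their modulus uniquely, and a positive proportion have exactly $1001$ moduli.
\end{ex}

\begin{theorem}\label{thm:mult}
For every $k\ge1$ there is a continuous positive function $\Psi_k$ of period~$1$ such that the number $M_k(x)$ of groups~$G$ with $|G|\le x$ and $A(G)=k$ satisfies
\[
M_k(x)\sim\Psi_k(\theta)F(x).
\]
The series $\sum_{k\ge1}\Psi_k$ converges uniformly to~$\Psi$.
\end{theorem}

Since $\sum_{|G|\le x}A(G)\ge\lfloor x\rfloor$, the mean multiplicity tends to infinity. The next theorem shows that every lower moment stays bounded, and that the proportion of groups with at least~$N$ moduli is $N^{-1+o(1)}$. Write $M_{\ge N}(x)=\sum_{k\ge N}M_k(x)$.

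\begin{theorem}\label{thm:tail}
For each fixed $0<\sigma<1$ we have $\sum_{|G|\le x}A(G)^\sigma\ll_\sigma M(x)$. For every $\ep>0$ and $N\ge1$,
\[
\sup_{x\ge1}\frac{M_{\ge N}(x)}{M(x)}\ll_\ep N^{-1+\ep}\qquad\text{and}\qquad\liminf_{x\to\infty}\frac{M_{\ge N}(x)}{M(x)}\gg_\ep N^{-1-\ep}.
\]
\end{theorem}

The same law holds for Euler's function. Let $V_{\ge N}(x)$ be the number of $v\le x$ with $\#\varphi^{-1}(v)\ge N$.

\begin{theorem}\label{thm:totients}
For each fixed $0<\sigma<1$ we have $\sum_{v\le x}(\#\varphi^{-1}(v))^\sigma\ll_\sigma V(x)$. For every $\ep>0$ and $N\ge1$,
\[
\sup_{x\ge1}\frac{V_{\ge N}(x)}{V(x)}\ll_\ep N^{-1+\ep}\qquad\text{and}\qquad\liminf_{x\to\infty}\frac{V_{\ge N}(x)}{V(x)}\gg_\ep N^{-1-\ep}.
\]
\end{theorem}

The best previous upper bound known to us is $\exp(-\frac14(\log_2N)^2)$, from Theorem~3 in the corrected version of~\cite{F98}; it saves no power of~$N$. The lower bound for infinitely many~$N$ can also be deduced from~\cite[Theorem~2]{F98} and the existence, proved in~\cite{OAF}, of totients~$v$ with $v^{1-o(1)}$ preimages. Our argument covers every~$N$ and does not need that result.

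\subsection{Invariant factors of a typical isomorphism class}

We recall the profile found in~\cite{MS}. Let $(\tq_i)=(2,3,4,5,8,7,9,16,11,\dots)$ list the prime powers in increasing order of totient, and in increasing order of size when the totients agree. At most two prime powers share a totient, and any two that do are coprime \cite[Section~2.2]{MS}. Put $\mu_i=1/\varphi(\tq_i)-1/\varphi(\tq_{i+1})$. Let the set $\sif_i$ consist of $\lcm[\tq_1,\dots,\tq_i]$, together with $\lcm[\tq_1,\dots,\tq_{i-1},\tq_{i+1}]$ when $\mu_i=0$. The sequence $(\sif_i)$ begins $\{2\},\{4,6\},\{12\},\{24,60\}$.

For almost all $n\le x$, the group $U(n)$ has about $\log_2x$ invariant factors. Martin and Simpson showed that the $i$th smallest distinct one lies in~$\sif_i$ and accounts for a proportion $\mu_i+o(1)$ of them. When each group is counted only once, the number of invariant factors falls to $\theta+O(1)$. The profile nevertheless survives, although the fluctuations around it change.

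\begin{ex}
In a uniformly chosen multiplicative group of order at most~$x$, the number of invariant factors equal to $5040$ is asymptotically normal, with mean $\frac1{40}\theta$ and variance $\frac{319}{1600}\theta$. For a uniformly chosen modulus, the mean and variance in~\cite{MS} are $\frac1{40}\log_2x$ and $\frac15\log_2x$.
\end{ex}

Let $(X_q)$ be a centred Gaussian family, indexed by the prime powers, in which $X_q$ and $X_{q'}$ have covariance
\[
\frac1{\varphi(\lcm[q,q'])}-\frac1{\varphi(q)\varphi(q')}.
\]
Let $(Y_i)$ be the sequence $(X_{\tq_i})$ after each pair of terms with $\varphi(\tq_i)=\varphi(\tq_{i+1})$ has been put in decreasing order.

\begin{theorem}\label{thm:profile}
Choose $G$ uniformly from the $M(x)$ multiplicative groups of order at most~$x$, and let $x\to\infty$.
\begin{enumerate}
\item The difference between the number of invariant factors of~$G$ and~$\theta$ is bounded in probability.
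\item For each fixed~$i$, the $i$th smallest distinct invariant factor of~$G$ exists and lies in~$\sif_i$ with probability tending to~$1$.
\item If that invariant factor occurs $I_i$ times, then any finite set of the variables $(I_i-\mu_i\theta)/\sqrt\theta$ converges jointly in distribution to the corresponding variables $Y_i-Y_{i+1}$.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proofs and outline of the paper}

One statistic governs the whole argument.

\begin{defn}\label{def:slack}
The \emph{slack} of~$n$ is $s(n)=u_0-\sum_{j\ge1}a_ju_j$. We also write $\Sigma(n)=\sum_{i\ge0}u_i$, and $N_n(m)=\#\{i\colon u_i\ge m\}$ for $m\ge1$.
\end{defn}

The function $N-N\log N$ increases by~$1$ from $N=0$ to $N=1$, and it decreases by $a_j$ from $N=j$ to $N=j+1$. Hence
\begin{equation}\label{eq:entropy}
s(n)=\sum_{m=1}^{u_0}\bigl(N_n(m)-N_n(m)\log N_n(m)\bigr).
\end{equation}
We show that integers with very negative slack produce few groups, while an integer with large positive slack usually shares its largest prime with every other modulus of its group. A typical modulus of a typical group is therefore a long string of primes determined by the group, followed by a bounded tail that is responsible for the multiplicity. The strings are counted by the volume of a simplex.

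Several of these ideas come from the study of totients. Erd\H os~\cite{E58} showed that adjoining a large prime usually preserves multiplicity. Normal primes, the simplex and its perturbations, and sieve bounds for equal products of shifted primes are due to Maier and Pomerance~\cite{MP} and Ford~\cite{F98}. Keeping the tail as arithmetic data, and obtaining the coefficient as a uniform limit, follows~\cite{OAV}. We add two tools. First, we measure exceptional sets by fractional moments of their fibres, which controls groups and multiplicities together. Second, we prove two complementary estimates, of sizes $e^{s(n)}$ and $e^{-s(n)}$, that hold for every value of the slack (Propositions~\ref{prop:values} and~\ref{prop:collisions}).

Section~\ref{sec:regular} removes the integers with irregular factorizations, and Section~\ref{sec:slack} proves the two estimates. Section~\ref{sec:volumes} converts the counting problem into a computation of volumes. Section~\ref{sec:construct} constructs groups of prescribed multiplicity, and Section~\ref{sec:proofs} deduces the theorems. Appendix~\ref{app:notation} lists the main notation.

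\section{From arbitrary moduli to regular moduli}\label{sec:regular}

In this section we discard the integers with too many prime factors. We then show that, for nearly all remaining~$n$, the heights of~$n$ control the sizes of the prime factors of $\varphi(n)$. From now on $x$ is large and $B=\log_2x$. The letters $p,q,\ell$ denote primes unless we say otherwise.

\subsection{Background estimates}

Mertens's theorem gives
\begin{equation}\label{eq:mertens}
\sum_{p\in\cP_m}\frac1p=1+O(e^{-m})\qquad\text{and}\qquad\sum_{p\in\cP_m}\frac1{p-1}=1+O(e^{-m}),
\end{equation}
and also shows that $n\ll xB$ whenever $\varphi(n)\le x$. We use the following standard sieve bound (see \cite{HR} or \cite[Lemma~2.5]{F98}). If $\nu\in\{1,2\}$ and $c_1,\dots,c_\nu\le x$ are distinct positive integers, then for $y\ge2$,
\begin{equation}\label{eq:sieve}
\#\{\ell\le y\colon c_1\ell+1,\dots,c_\nu\ell+1\text{ are prime}\}\ll B^3y/(\log y)^{\nu+1}.
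\end{equation}
Let $\alpha(v)$ be the number of abelian groups of order~$v$. This function is multiplicative, and $\alpha(\ell^j)$ is the number of partitions of~$j$.

\begin{lemma}\label{lem:means}
Let $f\ge0$ be completely multiplicative, let $y\ge16$, and put $E_f=\exp\bigl(\sum_{\ell\le y}f(\ell)/\ell\bigr)$.
\begin{enumerate}
\item If $K\ge1$ and $f(\ell)\le\min\{K,\frac32\ell^{1/3}\}$ for all~$\ell$, then $\sum_{v\le y}\alpha(v)f(v)\ll KE_f\,y/\log y$.
\item If $f(\ell)\le\frac32$ for all~$\ell$, then $\sum_{p\le y}f(p-1)\ll E_f\,y(\log_2y)^7/(\log y)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\ge0$ is multiplicative, that $\sum_{\ell\le t}g(\ell)\log\ell\le K_1t$ for all $t>0$, and that $\sum_\ell\sum_{j\ge2}g(\ell^j)\ell^{-j}\log\ell^j\le K_2$. Then by \cite[Theorem~01]{HT},
\[
\sum_{v\le y}g(v)\le(K_1+K_2+1)\frac y{\log y}\sum_{v\le y}\frac{g(v)}v .
\]
Take $g=\alpha f$. The partition function grows subexponentially and $f(\ell)/\ell\le\frac32\ell^{-2/3}<0.95$. Hence $K_1\ll K$ and $K_2\ll1$, and the last sum is $O(E_f)$. This proves~(a).

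For (b) we may assume that $y$ is large. Put $W=(\log_2y)^2$. At most $O(ye^{-W/2})$ integers $v\le y$ have all prime factors at most $y^{1/W}$ \cite[Theorem~III.5.1]{Ten}. By H\"older's inequality and part~(a) applied to $f^{3/2}$, the sum of $f(v)$ over these~$v$ is $\ll ye^{-W/6}\log y\ll y/(\log y)^2$. In all other cases $p-1=b\ell$ with $\ell>y^{1/W}$. For given~$b$, the bound~\eqref{eq:sieve} with $x=y$ leaves $\ll y(\log_2y)^7/(b\log^2y)$ choices of~$\ell$. Finally $f(p-1)\le\frac32f(b)$ and $\sum_{b\le y}f(b)/b\ll E_f$.
\end{proof}

\subsection{Moduli with many prime factors}

Fix $0<\sigma<1$. Constants in statements involving~$\sigma$ may depend on it.

\begin{defn}\label{def:norm}
For $\cC\subseteq\N$, let $\cC(x)=\{n\in\cC\colon\varphi(n)\le x\}$, let $A_\cC(G)$ be the number of moduli of~$G$ in~$\cC$, and put
\[
\|\cC\|_x=\sum_{|G|\le x}A_\cC(G)^\sigma .
\]
We call $\cC$ \emph{negligible} if $\|\cC\|_x\ll(x/\log x)\exp(-c(\log B)^3)$ for some $c>0$.
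\end{defn}

This quantity is subadditive in~$\cC$, and by H\"older's inequality
\begin{equation}\label{eq:holder}
\#U(\cC(x))\le\|\cC\|_x\le\bigl(\#\cC(x)\bigr)^\sigma\bigl(\#U(\cC(x))\bigr)^{1-\sigma}\le\#\cC(x).
\end{equation}
Suppose that each $n\in\cA(x)$ has been written as $n=dr$ with $(d,r)=1$ and $r\in\cC$. Since $d$ and $U(r)$ determine $U(n)$, subadditivity gives
\begin{equation}\label{eq:split}
\|\cA\|_x\le\sum_HA_\cC(H)^\sigma\,\#\{d\colon d\text{ occurs with some $r$ satisfying }U(r)\cong H\}.
\end{equation}

\begin{lemma}\label{lem:Sigma}
There is $c>0$ such that $\|\{n\colon\Sigma(n)\ge T\}\|_x\ll e^{-cT}x\log x$ for all $x\ge2$ and $T\ge0$.
\end{lemma}

\begin{proof}
Let $\cC$ be the set in question, and put $\xi=(2/3)^{(1-\sigma)/\sigma}$ and $\delta=(1-\xi)/2$. By H\"older's inequality,
\[
\|\cC\|_x\le\Bigl(\sum_{n\in\cC(x)}\xi^{\Omega(\varphi(n))}\Bigr)^\sigma\Bigl(\sum_{v\le x}\alpha(v)(\tfrac32)^{\Omega(v)}\Bigr)^{1-\sigma}.
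\]
The second sum is $O(x\log x)$ by Lemma~\ref{lem:means}(a). Since $e^{\delta u(p)}/p\le0.9$ for all~$p$, the first is at most
\[
xe^{-\delta T}\sum_{n\ge1}\frac{\xi^{\Omega(\varphi(n))}e^{\delta\Sigma(n)}}{\varphi(n)}
=xe^{-\delta T}\prod_p\Bigl(1+O\Bigl(\frac{\xi^{\Omega(p-1)}(\log p)^\delta}p\Bigr)\Bigr).
\]
As $\xi+\delta<1$, the product converges by Lemma~\ref{lem:means}(b) and partial summation.
\end{proof}

\begin{defn}\label{def:lean}
An integer $n>1$ is \emph{lean} if $p_0^2\nmid n$ and $\Omega(n)\le(\log u_0)^3$.
\end{defn}

\begin{prop}\label{prop:lean}
The positive integers that are not lean form a negligible set.
\end{prop}

\begin{proof}
Take $c$ from Lemma~\ref{lem:Sigma} and put $K=4/c$; we may assume $K\ge1$. The $O(B\sqrt x)$ integers with $\varphi(n)\le\sqrt x$ can be ignored. If $\sqrt x<\varphi(n)\le x$ and $\Sigma(n)\le3KB$, then $\Omega(n)\le3KB$, and so
\begin{equation}\label{eq:bigp}
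p_0\ge x^{1/B^2}\qquad\text{and}\qquad u_0=B+O(\log B).
\end{equation}

Let $\cC$ consist of~$1$ and of all~$n$ with $p_0^2\mid n$ or $\Sigma(n)>2Ku_0$. We claim that $\|\cC\|_x\ll x/(\log x)^3$. Lemma~\ref{lem:Sigma} handles the elements with $\Sigma(n)\ge KB$. By~\eqref{eq:bigp}, the others are divisible by the square of a prime $p_0\ge x^{1/B^2}$, so there are $O(Bx^{1-1/B^2})$ of them. This proves the claim.

Now let $\cC_k=\{n\in\cC\colon\Omega(n)\ge k\}$. A weighted geometric mean of the claim and Lemma~\ref{lem:Sigma} gives $\|\cC_k\|_x\ll e^{-ck/4}x/(\log x)^2$. By partial summation,
\begin{equation}\label{eq:Ck}
\sum_H\frac{A_{\cC_k}(H)^\sigma}{|H|}\ll e^{-ck/4}.
\end{equation}

It remains to treat the $n\notin\cC$ that are not lean. They satisfy~\eqref{eq:bigp}. Let $n_j$ be the first tail of~$n$ lying in~$\cC$. For $i<j$ we have $p_i\nmid n_{i+1}$ and $\Sigma(n_{i+1})\le(1-\frac1{2K})\Sigma(n_i)$. Therefore $j\ll\log B$, and so $n_j\in\cC_k$ with $k=\frac12(\log B)^3$. Given $H=U(n_j)$ and $p_1,\dots,p_{j-1}$, the number of possible~$p_0$ is
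\[
\ll\frac{B^2x}{|H|(p_1-1)\cdots(p_{j-1}-1)\log x}.
\]
Summing over $j$ and $p_1,\dots,p_{j-1}$ costs a factor $\exp(O((\log B)^2))$. The proposition now follows from~\eqref{eq:split} and~\eqref{eq:Ck}.
\end{proof}

\subsection{Regular moduli}

Let $\Omega_m(v)$ be the number of prime factors of~$v$ of height at most~$m$, counted with multiplicity.

\begin{defn}\label{def:regular}
Put $k_0=2(\log B)^3$ and $z=\exp(B^3)$, and call a prime \emph{large} if it exceeds~$z$. A prime~$p$ is \emph{normal} if $|\Omega_m(p-1)-\min\{m,u(p)\}|\le B^{3/5}$ for all $m\ge1$. An integer~$n$ is \emph{regular} if
\begin{equation}\label{eq:few}
\sqrt x<\varphi(n)\le x\qquad\text{and}\qquad\Omega(n)\le k_0,
\end{equation}
all its prime factors are normal, and $\varphi(n)$ is not divisible by $q^2$ or by $q(q-1)$ for any large prime~$q$.
\end{defn}

These notions depend on~$x$. Every lean~$n$ with $\sqrt x<\varphi(n)\le x$ satisfies~\eqref{eq:few}. In turn, \eqref{eq:few} implies $p_0\ge x^{1/(2k_0)}>x^{1/B}$, and hence $u_0=B+O(\log B)$.

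\begin{lemma}\label{lem:regular}
At most $(x/\log x)\exp(O((\log B)^4))$ integers satisfy~\eqref{eq:few}, and all but $O\bigl((x/\log x)\exp(-B^{1/6})\bigr)$ of them are regular.
\end{lemma}

\begin{proof}
Given $p_1,p_2,\dots$, there are $\ll k_0(x/\log x)\prod_{i\ge1}(p_i-1)^{-1}$ choices of~$p_0$. Summing over the other primes costs at most $(2B)^{k_0}$, which gives the first assertion.

Let $16\le y\le x+1$ and $m\le B+2$, and put $\eta=\frac12B^{-2/5}$. Apply Lemma~\ref{lem:means}(b) with $f(\ell)=e^{\pm\eta}$ when $u(\ell)\le m$ and $f(\ell)=1$ otherwise. For $p\in(y/2,y]$, the sum of $1/\ell$ over the $\ell\le y$ with $u(\ell)\le m$ is $\min\{m,u(p)\}+O(1)$. The number of such~$p$ that violate normality at~$m$ is therefore
\[
\ll\frac{B^7y}{\log y}\exp(\eta^2B-\eta B^{3/5})=\frac{B^7y}{\log y}\exp(-\tfrac14B^{1/5}).
\]
Summing over~$m$ and over dyadic ranges, we find $\ll(y/\log y)\exp(-\frac15B^{1/5})$ abnormal primes up to~$y$. The sum of their reciprocals is $\ll B\exp(-\frac15B^{1/5})$. Inserting these two bounds into the first paragraph disposes of the~$n$ with an abnormal prime factor.

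For the remaining~$n$, the value $v=\varphi(n)$ has $\Omega(v)\le2k_0B$. Each prime factor of~$n$ is one more than a divisor of~$v$, so a given~$v$ arises from at most $(2^{\Omega(v)}+1)^{k_0}\le\exp(B^2)$ such~$n$. Only $O(x/z)$ integers $v\le x$ are divisible by $q^2$ or $q(q-1)$ with $q$ large, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $w$ divide a regular integer. The primes up to~$z$ divide $\varphi(w)$ at most $B^{5/8}$ times in total. If $\psi\colon\N\to[0,\log B]$ is nonincreasing and eventually zero, then
\[
\sum_{\ell\mid\varphi(w),\ \ell>z}\psi(u(\ell))=\sum_{m\ge1}N_w(m)\psi(m)+O(B^{2/3}).
\]
\end{lemma}

\begin{proof}
A repeated prime factor of~$w$ is at most~$z$, so it has height $O(\log B)$. Normality therefore gives $\Omega_m(\varphi(w))=\sum_{j\le m}N_w(j)+O(k_0B^{3/5})$ for all~$m$. The case $m=\lceil3\log B\rceil$ proves the first assertion. The second follows by partial summation, since the primes up to~$z$ contribute $O(B^{5/8}\log B)$ and no large prime divides $\varphi(w)$ twice.
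\end{proof}

\section{From the slack to the number of moduli}\label{sec:slack}

In this section we prove the two estimates described in the overview, and then apply them on either side of the threshold $s(n)=0$.

\subsection{Counting groups and counting coincidences}

\begin{prop}\label{prop:values}
Uniformly for real~$S$, the regular integers~$n$ with $s(n)\le S$ give at most $(x/\log x)\exp(S+O(B^{2/3}))$ different groups $U(n)$.
\end{prop}

\begin{proof}
There are $\exp(O(k_0\log B))$ possible sequences of heights, so we may fix one and write $N=N_n$. Define a completely multiplicative function by $f(\ell)=\max\{1,N(u(\ell))\}$ for large~$\ell$ and $f(\ell)=1$ otherwise. Lemma~\ref{lem:profile} gives
\[
f(\varphi(n))=\exp\Bigl(\sum_{m\le u_0}N(m)\log N(m)+O(B^{2/3})\Bigr),
\]
while Lemma~\ref{lem:means}(a) and~\eqref{eq:mertens} give
\[
\sum_{v\le x}\alpha(v)f(v)\le\frac x{\log x}\exp\Bigl(\sum_{m\le u_0}N(m)+O(B^{2/3})\Bigr).
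\]
Dividing, and using~\eqref{eq:entropy}, we obtain the stated bound.
\end{proof}

In the complementary estimate, no regularity is required of the second integer~$n'$.

\begin{prop}\label{prop:collisions}
Uniformly for real~$S$, there are at most $(x/\log x)\exp(-S+O(B^{2/3}))$ pairs $(n,n')$ such that $n$ is regular, $s(n)\ge S$, $\varphi(n')=\varphi(n)$, and some prime exceeding $x^{1/B}$ divides~$n$ but not~$n'$.
\end{prop}

\begin{proof}
By regularity, no large prime divides $n$ or $n'$ twice. Let $d$ be the product of their common large prime factors, and write $n=dw$ and $n'=dw'$. Then $v=\varphi(w)=\varphi(w')$ is the product of some distinct large primes and an integer~$b$ with no large prime factor. Lemma~\ref{lem:profile} gives $\Omega(b)\le B^{5/8}$. Each odd prime factor of~$w'$ contributes a factor~$2$ to~$b$, so $w'$ has at most $B^{5/8}+1$ distinct prime factors.

The integer~$w$ has a normal prime factor $p>x^{1/B}$, and $\Omega(p-1)\le2B$. Hence the largest prime factor $\ell_1$ of~$v$ exceeds $x^{1/B^3}$, and its height~$t$ satisfies
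\begin{equation}\label{eq:top}
B-O(\log B)\le t\le u_0(w)\le B+2 .
\end{equation}
Since $u_j(w)\le u_j(n)$ for all~$j$, we also have $s(w)\ge S-O(\log B)$.

\smallskip
\emph{Step 1: patterns.} Call a prime $p\mid w$ a \emph{row} if $p-1$ has a large prime factor, and call a prime $q\mid w'$ a \emph{column} if $q-1$ has one. No row equals a column. Each large prime $\ell\mid v$ divides $p-1$ for exactly one row~$p$, and divides $q-1$ for exactly one column~$q$; we say that $\ell$ lies in that row and that column. The largest prime lying in a row or column \emph{leads} it. Let $\ell_1>\dots>\ell_J$ be the primes that lead a row or a column, so that $J\ll B^{5/8}$.

For a prime~$p$, let $b_p$ be $p-1$ with its large prime factors removed. Number the primes of~$w$ with the rows first, and those of~$w'$ with the columns first. The \emph{pattern} of $(n,n')$ consists of the following data:
\begin{itemize}
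\item the integers $d$ and $b$, and the numbers of rows and of columns;
\item the two ordered factorizations
\[
b=\frac w{\rad w}\prod_{p\mid w}b_p=\frac{w'}{\rad w'}\prod_{q\mid w'}b_q,
\]
where $\rad w$ is the product of the primes dividing~$w$;
\item the number $J$, and the height, row number, and column number of each~$\ell_j$.
\end{itemize}
For given $d$ and~$b$ there are $\exp(O(B^{5/8}\log B))$ patterns. Moreover $\sum1/b\ll B^3$ and $\sum1/\varphi(d)\le\exp(O(k_0\log B))$. It therefore suffices to show that the number of pairs with a given pattern is at most
\begin{equation}\label{eq:goal}
\frac x{\varphi(d)b\log x}\exp(-S+O(B^{2/3})).
\end{equation}
Such a pair is determined by the large primes dividing~$v$, together with their row and column numbers. Let $R(m)$ and $R'(m)$ be the numbers of rows and of columns whose leaders have height at least~$m$. These functions depend only on the pattern, and they are positive exactly when $m\le t$.

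\smallskip
\emph{Step 2: the leading primes.} Fix the remaining large primes and their row and column numbers, and let $E$ be their product. Suppose that $\ell_j$ leads $\nu_j$ rows and columns in total, so that $\nu_j\in\{1,2\}$ and $\nu_1=2$. Each row or column led by $\ell_j$ is a prime $c\ell_j+1$, where $c\le x$ depends only on the fixed data and on $\ell_{j+1},\dots,\ell_J$. When $\nu_j=2$ the two values of~$c$ differ, because no row equals a column.

We may thus apply~\eqref{eq:sieve} to $\ell_1,\ell_2,\dots,\ell_J$ in turn. First, $x^{1/B^3}<\ell_1\le x/(\varphi(d)bE\ell_2\cdots\ell_J)$, so the number of choices of $\ell_1$ is at most
\[
B^{O(1)}\frac{xe^{-2t}}{\varphi(d)bE\ell_2\cdots\ell_J\log x}.
\]
For $j\ge2$, partial summation bounds the sum of $1/\ell_j$ over the possible primes of the prescribed height by $O(B^3e^{-\nu_ju(\ell_j)})$, uniformly in the later variables. Since $\sum_j\nu_ju(\ell_j)=\sum_{m\le t}(R(m)+R'(m))$, the number of choices of $(\ell_1,\dots,\ell_J)$ is at most
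\begin{equation}\label{eq:leaders}
\frac x{\varphi(d)bE\log x}\exp\Bigl(-\sum_{m\le t}\bigl(R(m)+R'(m)\bigr)+O(B^{2/3})\Bigr).
\end{equation}

\smallskip
\emph{Step 3: the remaining primes.} Apply Lemma~\ref{lem:profile} with $\psi=\log\max\{1,R'\}$. For positive $N$ and~$R'$ we have $N\log R'\le N\log N-N+R'$. Together with~\eqref{eq:entropy} and~\eqref{eq:top}, this shows that every~$E$ that occurs satisfies
\[
\prod_{\ell\mid E}R'(u(\ell))\le\exp\Bigl(\sum_{m\le t}N_w(m)\log R'(m)+O(B^{2/3})\Bigr)\le\exp\Bigl(\sum_{m\le t}R'(m)-S+O(B^{2/3})\Bigr).
\]
A prime of height~$m$ can be placed in at most $R(m)$ rows and $R'(m)$ columns. Summing over all choices and placements of the prime factors of~$E$, we obtain
\[
\sum\frac1E\prod_{\ell\mid E}\frac1{R'(u(\ell))}\le\prod_{u(\ell)\le t}\Bigl(1+\frac{R(u(\ell))}\ell\Bigr)\le\exp\Bigl(\sum_{m\le t}R(m)+O(k_0)\Bigr).
\]
These two inequalities and~\eqref{eq:leaders} give~\eqref{eq:goal}.
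\end{proof}

\subsection{Admissible, sparse, and rigid integers}

Fix a sufficiently large absolute constant~$T_0$. The following notions do not depend on $x$ or~$\sigma$.

\begin{defn}\label{def:admissible}
An integer~$n$ is \emph{admissible} if it is lean, $u_0\ge T_0$, and $s(n)\ge-u_0^{3/4}$. It is \emph{sparse} if it is admissible, $s(n)\ge u_0^{3/4}$, and $u_1\le0.9u_0$. It is \emph{rigid} if it is sparse and $p_0$ divides every~$n'$ with $\varphi(n')=\varphi(n)$. Let $\cE$ be the set of inadmissible positive integers, and let $\cF$ be the set of sparse integers that are not rigid.
\end{defn}

\begin{prop}\label{prop:exceptions}
The set $\cE$ is negligible, and $\#\cF(x)\ll(x/\log x)\exp(-B^{1/6})$. Consequently, for $T\ge1$,
\begin{equation}\label{eq:exceptions}
\sum_H\frac{A_\cE(H)^\sigma}{|H|}<\infty\qquad\text{and}\qquad\sum_{n\in\cF,\ u_0(n)\ge T}\frac1{\varphi(n)}\ll\exp(-T^{1/7}).
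\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lean} and Lemma~\ref{lem:regular}, we need only consider regular lean integers. Those in~$\cE$ have $s(n)\le-\frac12B^{3/4}$, so they are handled by~\eqref{eq:holder}, Proposition~\ref{prop:values}, and the first assertion of Lemma~\ref{lem:regular}. Those in~$\cF$ are counted by Proposition~\ref{prop:collisions} with $S=\frac12B^{3/4}$. Partial summation gives~\eqref{eq:exceptions}.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $n$ be sparse. All prime factors of all moduli of $U(n_1)$ are less than~$p_0$. The moduli of $U(n)$ that are divisible by~$p_0$ are exactly the integers $p_0r$ with $r$ a modulus of $U(n_1)$. In particular, $n\in\cM$ implies $n_1\in\cM$. If $n$ is rigid, then the converse also holds and $A(U(n))=A(U(n_1))$.
\end{lemma}

\begin{proof}
We have $\log n_1\le(\log u_0)^3e^{0.9u_0}$, so $n_1\le p_0^{1/10}$. A prime factor of a modulus~$r$ of $U(n_1)$ is at most $\varphi(n_1)+1<p_0$, and so $U(p_0r)\cong U(n)$. Conversely, let $p_0r$ be a modulus of $U(n)$. Then $p_0\nmid r$, since $\varphi(n)<p_0(p_0-1)$. Cancelling the direct factor $U(p_0)$, as we may for finite abelian groups, gives $U(r)\cong U(n_1)$. The other assertions follow at once.
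\end{proof}

\section{From moduli to volumes}\label{sec:volumes}

In this section we show that the heights of a string of admissible tails lie in a simplex. This yields the moment bound in Theorem~\ref{thm:tail}, and then an explicit description of almost all least moduli.

\subsection{The simplex}

Put $Z=F(x)(\log x)/x$, and $Z_K=B^K/(K!\,g_1\cdots g_K)$ for $K\ge0$.

\begin{lemma}\label{lem:Z}
We have $g_j\asymp\rho^{-j}$ and $g_j=\gamma\rho^{-j}(1+O(e^{-cj}))$ for some $c>0$. If $t=\theta-K$ is bounded, then as $x\to\infty$,
\begin{equation}\label{eq:ZK}
Z_K\sim\kappa\,e^{-\lambda t^2/2+(1-\lambda D)t}Z .
\end{equation}
Moreover $Z_K\ll e^{-|K-\theta|}Z$ for all $K\ge0$.
\end{lemma}

\begin{proof}
The positive numbers $g_j$ have generating function $(1-\sum a_j\zeta^j)^{-1}$, which is meromorphic for $|\zeta|<1$. As every $a_j$ is positive, its only pole with $|\zeta|\le\rho$ is a simple pole at~$\rho$. This gives the estimates for~$g_j$.

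Write $X=\log_3x$ and $Y=\log_4x$, so that $\lambda\theta=X-Y$. For bounded~$t$ we have $K\log K=K(Y-\log\lambda)-Y/\lambda-t+o(1)$. Stirling's formula then gives
\[
\log Z_K=\lambda\theta K-\tfrac12\lambda K^2+\lambda DK+(1/\lambda-\tfrac12)Y+t+\log\kappa+o(1),
\]
and substituting $K=\theta-t$ yields~\eqref{eq:ZK}. Finally $Z_K/Z_{K-1}\asymp\rho^{K-\theta}X/K$. This ratio is $\gg\rho^{K-\theta}$ for $K\le\theta$ and $\ll\rho^{K-\theta}$ for $K\ge\theta$, which proves the last assertion.
\end{proof}

\begin{defn}\label{def:simplex}
For $y=(y_1,\dots,y_K)\in\R^K$, set $y_0=B$. For $0\le i\le K$ put $d_i=K+1-i$ and $s_i(y)=y_i-\sum_{j=i+1}^Ka_{j-i}y_j$. Define
\[
\cD_K=\{y\in\R^K\colon s_i(y)\ge-y_i/d_i^3\text{ for }0\le i\le K\},
\]
where $\cD_0$ is a point of volume~$1$. We call $y$ \emph{balanced at~$i$} if $y_i/d_i^3\le s_i(y)\le y_i/4$. For an integer vector~$m$, let $Q(m)$ be the unit cube $\prod_i(m_i-1,m_i]$.
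\end{defn}

\begin{lemma}\label{lem:simplex}
The set $\cD_K$ is a simplex, and the following hold uniformly in~$K$.
\begin{enumerate}
\item $Z_K\le\vol\cD_K\ll Z_K$.
\item The barycentric coordinates $e_0,\dots,e_K$ on $\cD_K$ can be numbered so that $y_i\asymp B\rho^i(e_i+\dots+e_K)$. In particular $y_i\gg\rho^{i-j}y_j\ge0$ for $i\le j$.
\item For $h\ge1$, the points of $\cD_K$ that are unbalanced at some~$i$ with $d_i\ge h$ have volume $O(Z_K/h)$.
\item If $y\in\cD_K$ is balanced at $i$ and at $i+1$, then $y_{i+1}\le0.881y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega_i=d_i^{-3}$ and
\[
\tau_i=\frac{s_i(y)+\omega_iy_i}{1+\omega_i}=y_i-\frac1{1+\omega_i}\sum_{j>i}a_{j-i}y_j .
\]
Back substitution gives $y_i=\sum_{j\ge i}g_{ij}\tau_j$. Comparison with the recurrence for~$g_j$ shows that
\[
g_{j-i}\prod_{i\le k<j}(1+\omega_k)^{-1}\le g_{ij}\le g_{j-i},
\]
and so $g_{ij}\asymp\rho^{i-j}$. The map $y\mapsto(\tau_1,\dots,\tau_K)$ preserves volume, and it carries $\cD_K$ to the simplex defined by $\tau_j\ge0$ and $\sum_{j\ge1}g_{0j}\tau_j\le B$. Therefore $\vol\cD_K=B^K/(K!\prod_jg_{0j})$. Since $\prod_k(1+\omega_k)^{K-k}\ll1$, part~(a) follows. The barycentric coordinates are $e_j=g_{0j}\tau_j/B$, which gives~(b).

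By (b), the ratio $\tau_i/y_i$ has the same order as $e_i/(e_i+\dots+e_K)$. For a uniformly random point of the simplex and $0\le a<1$, the latter exceeds~$a$ with probability $(1-a)^{d_i-1}$. If $y$ is unbalanced at~$i$, then $\tau_i<2\omega_iy_i$ or $\tau_i>y_i/4$. This has probability $\ll d_i^{-2}+e^{-cd_i}$ for some $c>0$, and summing over~$i$ proves~(c).

Finally, the $a_j$ increase with~$j$, so under the hypothesis of~(d),
\[
y_i\ge\sum_{j>i}a_{j-i}y_j\ge a_1y_{i+1}+\bigl(y_{i+1}-s_{i+1}(y)\bigr)\ge(a_1+\tfrac34)y_{i+1}.
\]
Since $a_1=2\log2-1>0.386$, this proves~(d).
\end{proof}

\subsection{Strings of admissible tails}

\begin{lemma}\label{lem:prefix}
Fix $K\ge0$ and $v\ge1$. Consider the integers~$n$ for which $\varphi(n)\le x$, the tails $n_0,\dots,n_K$ are admissible, and $\varphi(n_{K+1})=v$.
\begin{enumerate}
\item Each such~$n$ has $Q(u_1,\dots,u_K)\subseteq\cD_K$.
\item If $\cY\subseteq\cD_K$ is measurable, then those~$n$ with $Q(u_1,\dots,u_K)\subseteq\cY$ give $\ll x\vol(\cY)/(v\log x)$ different products $p_0\cdots p_K$.
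\end{enumerate}
In particular, for a given~$v$, there are $O(F(x)/v)$ such products over all~$K$.
\end{lemma}

\begin{proof}
For $i\le K$, admissibility gives $u_i+u_i^{3/4}\ge(a_1+a_2)u_{i+2}$. Since $a_1+a_2=3\log3-2>1.29$, we have $u_i\ge\frac54u_{i+2}$, and hence
\begin{equation}\label{eq:growth}
u_i\ge T_0(5/4)^{\lfloor(K-i)/2\rfloor}\qquad(0\le i\le K).
\end{equation}
As $T_0$ is large, it follows that $u_i/d_i^3\ge u_i^{3/4}+4$. A point~$y$ of the cube has $y_i\ge u_i-2$ for $0\le i\le K$. Thus
\[
(1+d_i^{-3})y_i\ge u_i+u_i^{3/4}\ge\sum_{j=i+1}^Ka_{j-i}y_j,
\]
which proves~(a).

Since $n$ is lean and $u_2\le\frac45u_0$, we have $n_1\le p_0^{11/10}$, and so $\varphi(n_1)\le x^{2/3}$. Given $p_1,\dots,p_K$, there are therefore $\ll x/(v\log x)\cdot\prod_{i=1}^K(p_i-1)^{-1}$ choices of~$p_0$. By~\eqref{eq:mertens} and~\eqref{eq:growth}, the sum of the last product over primes with prescribed heights is $O(1)$. Different sequences of heights have disjoint unit cubes, which proves~(b). The final assertion follows from Lemmas~\ref{lem:Z} and~\ref{lem:simplex}(a).
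\end{proof}

\begin{prop}\label{prop:moment}
We have $\sum_{|G|\le x}A(G)^\sigma\ll_\sigma F(x)$. Furthermore, for $T\ge1$, there are $\ll F(x)\exp(-T^{1/7})+x/\log x$ integers~$n$ with $\varphi(n)\le x$ such that, for some~$i$, the tails $n_0,\dots,n_{i-1}$ are admissible, $n_i\in\cF$, and $u_i\ge T$.
\end{prop}

\begin{proof}
Every $n\notin\cE$ can be written as $p_0\cdots p_Kn_{K+1}$, where $n_{K+1}$ is its first inadmissible tail. By~\eqref{eq:split}, Lemma~\ref{lem:prefix}, and Proposition~\ref{prop:exceptions},
\[
\sum_{|G|\le x}A(G)^\sigma\ll\|\cE\|_x+F(x)\sum_H\frac{A_\cE(H)^\sigma}{|H|}\ll F(x).
\]
In the second assertion, the case $i=0$ contributes at most $\#\cF(x)$. For $i\ge1$, apply Lemma~\ref{lem:prefix} with $v=\varphi(n_i)$ and sum over $n_i$ using~\eqref{eq:exceptions}.
\end{proof}

\subsection{Typical least moduli}

Let $h\ge T_0$ be an integer, let $x$ be large in terms of~$h$, and put $L=\lfloor\theta\rfloor-h$. Terms $o(1)$ refer to $x\to\infty$ with $h$ fixed.

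\begin{defn}\label{def:good}
For $r\in\N$ and $y\in\R^L$, set $y_0=B$ and $y_{L+1+j}=u_j(r)$ for $j\ge0$, and put $s_i(y;r)=y_i-\sum_{j\ge1}a_jy_{i+j}$. Define
\[
\Delta(r)=\{y\in\R^L\colon s_i(y;r)\ge0\text{ for }0\le i\le L\}.
\]
With the same conventions, let $\Gamma(r)$ be the set of $m\in\N^L$ for which $m_L\ge h$ and, for $0\le i\le L$,
\[
s_i(m;r)\ge2m_i^{3/4},\qquad m_{i+1}\le0.89m_i,\qquad\Omega(r)+L+1-i\le(\log m_i)^2 .
\]
For $m\in\Gamma(r)$, let $\cT(r,m)$ be the set of $n=p_0p_1\cdots p_Lr$ with $\varphi(n)\le x$, where $p_0>\sqrt x$ is prime and $p_i\in\cP_{m_i}$ for $1\le i\le L$. Let $\cT$ be the union of these sets over $r\in\cM$ and $m\in\Gamma(r)$.
\end{defn}

If $m\in\Gamma(r)$, then $Q(m)\subseteq\Delta(r)$. If $n\in\cT(r,m)$, then $|u_0-B|\le2$, the tails $n_0,\dots,n_L$ are sparse, and $n_{L+1}=r$. In particular the sets $\cT(r,m)$ are disjoint. We also have $\log n_1\le(\log B)^2e^{0.89B}=o(\log x)$, so by the prime number theorem there are $(1+o(1))x/(\varphi(n_1)\log x)$ choices of $p_0$ for each~$n_1$. With~\eqref{eq:mertens} this gives, uniformly in $r$ and~$m$,
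\begin{equation}\label{eq:cell}
\#\cT(r,m)=\bigl(1+O(e^{-h})+o(1)\bigr)\frac x{\varphi(r)\log x}.
\end{equation}
The same formula, with $r$ in place of $\varphi(r)$, counts the $n\in\cT(r,m)$ with $n\le x$.

\begin{prop}\label{prop:model}
Let $\ep>0$. If $h$ is large in terms of~$\ep$, and $x$ is large in terms of~$h$, then:
\begin{enumerate}
\item all but at most $\ep F(x)$ elements of $\cM(x)$ lie in $\cT$;
\item all but at most $\ep F(x)$ elements $n\in\cT$ satisfy $n\in\cM$ and $A(U(n))=A(U(n_{L+1}))$;
\item $\displaystyle\sum_{r\in\cM}\frac{\vol\Delta(r)-\#\Gamma(r)}{\varphi(r)}\le\ep Z$, and every term of this sum is nonnegative.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:moment} with $T=h$, the tails $n_0,\dots,n_L$ are all rigid for all but $\ep F(x)$ elements of~$\cT$. Part~(b) then follows from Lemma~\ref{lem:fibre}.

For the other parts, consider the triples $(H,K,y)$ with $H\in U(\cE)$, $K\ge0$, and $y\in\cD_K$. Give them the measure that is $1/|H|$ times volume on each $\cD_K$. Let $W$ be a large constant, and assume $h\ge2W$. \emph{Discard} a triple if $|H|>W$, if $|K-\theta|>W$, or if $y$ is unbalanced at some $i\le L+1$. When $|K-\theta|\le W$, every $i\le L+1$ has $d_i\ge h/2$. By Lemmas~\ref{lem:Z} and~\ref{lem:simplex}, the discarded triples have measure
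\begin{equation}\label{eq:discard}
\ll Z\Bigl(\sum_{H\in U(\cE),\ |H|>W}\frac1{|H|}+e^{-W}+\frac1h\Bigr).
\end{equation}
By~\eqref{eq:exceptions}, we can make this an arbitrarily small multiple of~$Z$ by choosing~$W$ large. Fix such a~$W$.

We claim the following for large~$h$. Suppose that $(H,K,y)$ is not discarded and $y_K\ge1$, and write $m_i=\lceil y_i\rceil$ for $1\le i\le K$. Let $r$ be an integer whose first $K-L$ heights are $m_{L+1},\dots,m_K$ and whose remaining tail is a modulus of~$H$. Then $m=(m_1,\dots,m_L)$ lies in $\Gamma(r)$.

To see this, let $i\le L$. Lemma~\ref{lem:simplex}(b) gives $y_i\gg\rho^{-d_i}\ge\rho^{-h/2}$, so $d_i\ll\log y_i$ and $m_L\ge h$. The moduli of~$H$ are bounded in terms of~$W$, and $a_j\le j$. Hence
\[
s_i(m;r)\ge s_i(y)-O_W(d_i^2)\ge y_i/d_i^3-O_W(d_i^2)\ge2m_i^{3/4}.
\]
Also $\Omega(r)+L+1-i=d_i+O_W(1)\le(\log m_i)^2$, and $m_{i+1}\le0.89m_i$ by Lemma~\ref{lem:simplex}(d). This proves the claim.

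We now prove (a). Only $O(x/\log x)$ elements of $\cM(x)$ are inadmissible. For the others, let $n_{K+1}$ be the first inadmissible tail and put $H=U(n_{K+1})$. Since $n$ is a least modulus, it is determined by $H$ and $p_0\cdots p_K$. By Lemma~\ref{lem:prefix}, the number of~$n$ for which $(H,K,y)$ is discarded for every $y\in Q(u_1,\dots,u_K)$ is $\ll x/\log x$ times the bound~\eqref{eq:discard}. For every other~$n$, the claim gives $(u_1,\dots,u_L)\in\Gamma(n_{L+1})$. Then $n_1=x^{o(1)}$, so all but $x^{1/2+o(1)}$ of these~$n$ have $p_0>\sqrt x$. Their tails $n_0,\dots,n_L$ are sparse, so $n_{L+1}\in\cM$ by Lemma~\ref{lem:fibre}, and $n\in\cT$.

For (c), note that $\vol\Delta(r)-\#\Gamma(r)$ is the volume of the set $\Delta'(r)$ of $y\in\Delta(r)$ with $\lceil y\rceil\notin\Gamma(r)$. Write $r=p_{L+1}\cdots p_Kr'$, where $K\ge L$ and $r'$ is the first inadmissible tail of~$r$. Put $H=U(r')$ and $Q=Q(u(p_{L+1}),\dots,u(p_K))$. Then $\Delta(r)\times Q\subseteq\cD_K$: the inequalities with $i\le L$ follow from those defining $\Delta(r)$, and the others hold as in the proof of Lemma~\ref{lem:prefix}(a). By the claim, all of $\Delta'(r)\times Q$ is discarded. The least modulus~$r$ is determined by $H$ and $p_{L+1},\dots,p_K$, so by~\eqref{eq:mertens} and~\eqref{eq:growth} the sum of $1/\varphi(r)$ for fixed $H$, $K$, and~$Q$ is $O(1/|H|)$. As the cubes~$Q$ are disjoint, the sum in~(c) is bounded by a constant multiple of~\eqref{eq:discard}.
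\end{proof}

\begin{lemma}\label{lem:volume}
Let $w\colon\cM\to[0,1]$. The function $\Phi_w$ is continuous, and for fixed~$h$,
\[
\sum_{r\in\cM}\frac{w(r)}{\varphi(r)}\vol\Delta(r)=\bigl(\Phi_w(\theta-L)+o(1)\bigr)Z .
\]
Moreover, $\vol\Delta(r)/(Z\varphi(r))$ is bounded by a summable function of~$r$ that depends only on~$h$.
\end{lemma}

\begin{proof}
The recurrence for $g_j$ gives
\[
\sum_{i=0}^Lg_is_i(y;r)=B-\Lambda(r),\qquad\text{where}\qquad\Lambda(r)=\sum_{i\ge0}u_i(r)\sum_{j=0}^La_{i+j+1}g_{L-j}.
\]
Using $s_1(y;r),\dots,s_L(y;r)$ as coordinates, we find that $\vol\Delta(r)=Z_L\max\{0,1-\Lambda(r)/B\}^L$. Put $t=\theta-L\in[h,h+1)$. Then $\rho^{-L}=\rho^tB/\log B$ and $L\sim(\log B)/\lambda$. For fixed~$r$, Lemma~\ref{lem:Z} gives $\rho^L\Lambda(r)\to\gamma\beta(r)$. Hence
\[
\frac{\vol\Delta(r)}{Z_L}=\exp\Bigl(-\frac\gamma\lambda\rho^t\beta(r)\Bigr)+o(1).
\]
Since $\Lambda(r)\ge a_1g_L\Sigma(r)$, the left side is at most $e^{-c\Sigma(r)}$ for some $c=c(h)>0$. For every $c>0$,
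\[
\sum_{r\ge1}\frac{e^{-c\Sigma(r)}}{\varphi(r)}=\prod_p\Bigl(1+O\Bigl(\frac{e^{-cu(p)}}p\Bigr)\Bigr)<\infty
\]
by~\eqref{eq:mertens}. The asymptotic formula now follows from dominated convergence and~\eqref{eq:ZK}. As $\beta(r)\ge a_1\Sigma(r)$, the series defining $\Phi_w$ converges locally uniformly, so $\Phi_w$ is continuous.
\end{proof}

\section{Groups of prescribed multiplicity}\label{sec:construct}

In this section we prepare the lower bounds. We first show that any supply of examples generates a proportional supply of groups with the same multiplicities. We then construct the examples.

\subsection{Propagating a multiplicity}

The next lemma plays the role of \cite[Theorem~2]{F98}, but it treats many examples at once.

\begin{lemma}\label{lem:propagate}
There is an absolute constant $C_1$ such that the following holds for every sufficiently large integer~$h$. Let $\cR$ be a set of positive integers with pairwise different groups, each satisfying $\Omega(r)\le h$ and $\Sigma(r)\le\rho^{-h/2}$. Then for all large~$x$, there are at least
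\[
\Bigl(e^{-C_1h^2}\sum_{r\in\cR}\frac1r-\exp(-\rho^{-h/8})\Bigr)F(x)
\]
different groups $U(n)$ with $n\le x$ whose multiplicity equals $A(U(r))$ for some $r\in\cR$.
\end{lemma}

\begin{proof}
Choose an absolute integer constant $h_0$ for which the volume in Lemma~\ref{lem:simplex}(c), with $h_0$ in place of~$h$, is at most $Z_K/4$. Put $L=\lfloor\theta\rfloor-h$ and $K=L+h_0$. A uniformly random $y\in\cD_K$ is balanced at every $i\le L+1$ with probability at least $\frac34$. Each of the events $e_K<1/(8K)$ and $e_L+\dots+e_K>8(h_0+1)/K$ has probability at most $\frac18$, the second by Markov's inequality.

By Lemma~\ref{lem:simplex}(b), there is thus a subset of $\cD_K$ of volume at least $Z_K/2$ on which $y$ is balanced at every $i\le L+1$ and
\[
y_L\asymp B\rho^L/K\asymp\rho^{-h},\qquad y_{L+1},\dots,y_K\ll\rho^{-h}.
\]
Its projection $\cY$ to the first $L$ coordinates has volume $\gg\rho^{hh_0}Z_K\ge e^{-O(h^2)}Z$, by~\eqref{eq:ZK}.

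Let $y$ belong to this subset, let $m=(\lceil y_1\rceil,\dots,\lceil y_L\rceil)$, and let $r\in\cR$. For $i\le L$, Lemma~\ref{lem:simplex}(d) gives $y_i\gg1.1^{L-i}\rho^{-h}$. Hence $d_i+h\ll\log y_i$ and $\Sigma(r)\ll\sqrt{y_i}$. Deleting the coordinates $y_{L+1},\dots,y_K$ only increases $s_i(y)$, so
\[
s_i(m;r)\ge y_i/d_i^3-d_i^2-(d_i+h)\Sigma(r)\ge2m_i^{3/4}.
\]
The other conditions in Definition~\ref{def:good} follow from the same estimates and Lemma~\ref{lem:simplex}(d). Thus $m\in\Gamma(r)$, and we obtain at least $\vol\cY$ vectors~$m$ in this way.

By~\eqref{eq:cell} and the sentence after it, the corresponding sets $\cT(r,m)$ contain at least $e^{-C_1h^2}F(x)\sum_{r\in\cR}1/r$ integers $n\le x$. Each has $u_L\gg\rho^{-h}$. By Proposition~\ref{prop:moment}, all but $\exp(-\rho^{-h/8})F(x)$ of them have $n_0,\dots,n_L$ rigid. For these~$n$, Lemma~\ref{lem:fibre} shows that $A(U(n))=A(U(r))$, and that $U(n)$ determines $p_0,\dots,p_L$ and $U(r)$. Their groups are therefore pairwise different.
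\end{proof}

\subsection{Examples of every multiplicity}

We arrange for the moduli of a group to correspond to the perfect matchings of a graph. The idea of finding the required primes by combining sieve estimates with H\"older's inequality is due to Ford and Konyagin~\cite{FK}. What lets us reach every~$k$ is that $\Z_2^3$ has only one modulus.

\begin{lemma}\label{lem:every}
For every $k\ge1$, some multiplicative group has exactly $k$ moduli.
\end{lemma}

\begin{proof}
Implied constants in this proof may depend on~$k$. Let $X$ be large and put $Y=X^{10}$. Form a bipartite graph whose vertices on one side are the primes $b\in(X,2X]$, and on the other side the integers $c\in(Y,2Y]$ with no prime factor up to~$X$. The two sides have $O(X/\log X)$ and $O(Y/\log X)$ vertices. Join $b$ to~$c$ when $2bc+1$ is prime.

To count the edges, we sift the pairs $(b,c)$ with $b$ as above, $c\in(Y,2Y]$, and $2bc+1$ prime. For squarefree~$d$ composed of primes up to~$X$, the condition $d\mid c$ says that the prime $2bc+1$ is $1$ modulo $2bd$. The number of such pairs is therefore $W/\varphi(2d)$ plus a remainder, where $W\asymp XY/(\log X)^2$ does not depend on~$d$. The moduli $2bd$ are distinct, so the Bombieri--Vinogradov theorem bounds the sum of the absolute remainders over $d\le Y^{1/3}$ by $O(XY/(\log X)^{10})$. Since $Y^{1/3}>X^3$, the lower-bound linear sieve \cite[Chapters~11--12]{FI} shows that the number of edges is $E\gg XY/(\log X)^3$.

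For an edge $(b,c)$, let $T(b,c)$ be the number of edges $(b',c')$ for which $(b,c')$ and $(b',c)$ are also edges. Two applications of the Cauchy--Schwarz inequality give $\sum T(b,c)\gg E^4(\log X)^4/(XY)^2$. By H\"older's inequality,
\begin{equation}\label{eq:books}
\sum T(b,c)^{k-1}\gg(XY)^k/(\log X)^{5k-2}.
\end{equation}
The left side counts the tuples $(b_1,\dots,b_k,c_1,\dots,c_k)$ of vertices such that $2e+1$ is prime for each of the $3k-2$ products
\begin{equation}\label{eq:products}
e=b_1c_1,\qquad e=b_ic_i,\quad e=b_1c_i,\quad e=b_ic_1\qquad(2\le i\le k).
\end{equation}

Put $P=\prod b_ic_i$. All prime factors of~$P$ exceed~$X$, so $P$ is squarefree for all but $O((XY)^k/X)$ tuples. We next bound the number of tuples for which $P$ is squarefree and $2e+1$ is prime for a further divisor $e>1$ of~$P$. Factor each~$c_i$, so that $P=\ell_1\cdots\ell_\nu$ with $\nu\le11k$. There are boundedly many ways to specify which of the $\ell_j$ make up each $b_i$, each $c_i$, and~$e$. For each way, the points $(\ell_1,\dots,\ell_\nu)$ are covered by $O((\log X)^{\nu-2k})$ dyadic boxes, each of volume $O((XY)^k)$ and with all sides $\gg X$.

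At these points, $\nu+3k-1$ polynomials take prime values exceeding~$X$: the $\nu$ variables, and $1+2\prod_{j\in S}\ell_j$ for $3k-1$ different nonempty sets~$S$. Modulo an odd prime~$p$, each polynomial has $p^{\nu-1}+O(p^{\nu-2})$ zeros. Any two have $O(p^{\nu-2})$ common zeros, because one of them can be solved for a variable absent from the other. Their product therefore vanishes on a proportion $(\nu+3k-1)/p+O(p^{-2})$ of the residue classes. An upper-bound sieve of level $X^{1/4}$ leaves $O((XY)^k/(\log X)^{\nu+3k-1})$ points in each box. The total is $O((XY)^k/(\log X)^{5k-1})$, which is of smaller order than~\eqref{eq:books}.

We may therefore choose a tuple for which $P$ is squarefree and the products~\eqref{eq:products} are the only divisors $e>1$ of~$P$ with $2e+1$ prime. Let $G=\Z_2^{k+3}\times\Z_P$, and suppose that $U(n)\cong G$. Every prime $q\ge5$ dividing~$n$ satisfies $q-1\mid2P$, so $q=2e+1$ with $e$ as in~\eqref{eq:products}. This~$q$ exceeds every prime factor of~$P$, so $q^2\nmid n$. The part of~$n$ composed of $2$ and~$3$ has a group of exponent at most~$2$, so it divides~$24$.

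The numbers~$e$ that occur must thus have product~$P$. In other words, they form a perfect matching between the $b_i$ and the~$c_i$. There are then $k$ of them, and comparing orders forces $n=24\prod(2e+1)$. Conversely, each perfect matching gives a modulus of~$G$ by this formula. A perfect matching among the products~\eqref{eq:products} is determined by the partner of~$b_1$, which can be any~$c_i$. Hence $A(G)=k$.
\end{proof}

\subsection{Examples of large multiplicity}

Put $\eta=a_1+a_2-1=3\log3-3$, which is positive.

\begin{lemma}\label{lem:three}
For large~$x$, at least $(x/\log x)\exp(-\eta B-B^{3/4})$ groups of order at most~$x$ have a modulus~$n$ with $\Omega(n)=3$ and have multiplicity at least $\exp(\eta B-B^{3/4})$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of regular integers that are products of three distinct primes exceeding $x^{1/4}$. By the prime number theorem and Lemma~\ref{lem:regular}, we have $\#\cS\asymp x/\log x$. Each $n\in\cS$ has $s(n)=-\eta B+O(1)$. Propositions~\ref{prop:values} and~\ref{prop:collisions} therefore give
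\[
\#U(\cS)\le\frac x{\log x}e^{-\eta B+O(B^{2/3})}\qquad\text{and}\qquad\sum_GA_\cS(G)^2\le\frac x{\log x}e^{\eta B+O(B^{2/3})}.
\]
By the first bound, at least half of the elements of~$\cS$ are moduli of groups with $A_\cS(G)\ge\exp(\eta B-B^{3/4})$. The second bound and the Cauchy--Schwarz inequality show that there are as many such groups as claimed.
\end{proof}

\section{Proofs of the theorems in Section~\ref{sec:intro}}\label{sec:proofs}

We now assemble the results of Sections~\ref{sec:volumes} and~\ref{sec:construct}.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:mult}]
Let $M_w(x)$ denote $M(x)$, $M^*(x)$, or $M_k(x)$. Correspondingly, let $w(r)$ be $1$, $\varphi(r)/r$, or the indicator function of the condition $A(U(r))=k$. In each case $M_w(x)$ counts a subset of $\cM(x)$. By Proposition~\ref{prop:model}(a)--(b), we may count the corresponding subset of~$\cT$ instead, with error $O(\ep F(x))$. Also $\#\cT\ll F(x)$, by Propositions~\ref{prop:moment} and~\ref{prop:model}(b). Now~\eqref{eq:cell}, Proposition~\ref{prop:model}(c), and Lemma~\ref{lem:volume} give
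\[
\limsup_{x\to\infty}\Bigl|\frac{M_w(x)}{F(x)}-\Phi_w(h+\{\theta\})\Bigr|\le\ep_h,
\]
where $\{\theta\}$ is the fractional part of~$\theta$ and $\ep_h\to0$ as $h\to\infty$.

Each $t\in[0,1)$ equals $\{\theta(x)\}$ for arbitrarily large~$x$. Hence $|\Phi_w(h+t)-\Phi_w(h'+t)|\le\ep_h+\ep_{h'}$ for all large integers $h$ and~$h'$. It follows that $\Phi_w(t+h)$ converges, locally uniformly for $t\in\R$, to a continuous function $\Psi_w$ of period~$1$, and that
\[
M_w(x)=\bigl(\Psi_w(\theta)+o(1)\bigr)F(x).
\]

By Lemma~\ref{lem:every} there is an~$r$ with $A(U(r))=k$. Apply Lemma~\ref{lem:propagate} with $\cR=\{r\}$ and with $h$ fixed and large in terms of~$r$. It shows that $\liminf M_w(x)/F(x)>0$ in all three cases, so $\Psi_w$ is positive everywhere. Finally, Proposition~\ref{prop:moment} gives $M_{\ge N}(x)\ll N^{-1/2}F(x)$. Therefore $0\le\Psi-\sum_{k<N}\Psi_k\ll N^{-1/2}$.
\end{proof}

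\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Since $M(x)\asymp F(x)$, the moment bound is Proposition~\ref{prop:moment}. The upper bound for $M_{\ge N}(x)$ follows from Markov's inequality.

For the lower bound we may assume that $\ep<1$ and that $N$ is large in terms of~$\ep$. Define~$y$ by $\eta\log_2y=(1+\ep)\log N$. Consider the groups of order at most~$y^2$ and multiplicity at least~$N$ that have a modulus~$r$ with $\Omega(r)=3$. Let $\cR$ contain one such modulus for each group. We have $r\le8\varphi(r)$ on~$\cR$, so Lemma~\ref{lem:three} gives
\[
\sum_{r\in\cR}\frac1r\ge\frac18\int_y^{y^2}\frac{\#\cR(t)}{t^2}\,dt\ge N^{-1-2\ep}.
\]
Each $r\in\cR$ has $\Sigma(r)\ll\log N$, so Lemma~\ref{lem:propagate} applies with $h=\lfloor(\log N)^{1/3}\rfloor$. Here $e^{-C_1h^2}=N^{-o(1)}$ as $N\to\infty$, while $\exp(-\rho^{-h/8})$ decays faster than any power of~$N$. Thus $M_{\ge N}(x)\ge N^{-1-3\ep}F(x)$ for all large~$x$. As $\ep$ is arbitrary, the theorem follows.
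\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:totients}]
Apart from Lemma~\ref{lem:every}, Sections~\ref{sec:regular}--\ref{sec:construct} use only four facts about the objects $U(n)$:
\begin{itemize}
\item $U(n)$ determines $\varphi(n)$;
\item at most $\alpha(v)$ different objects $U(n)$ have $\varphi(n)=v$;
\item when $(d,r)=1$, the objects $U(d)$ and $U(r)$ determine $U(dr)$;
\item when $(d,r)=1$, the objects $U(d)$ and $U(dr)$ determine $U(r)$.
\end{itemize}
All four hold when $U(n)$ is replaced by the integer $\varphi(n)$. After this replacement, Proposition~\ref{prop:moment} states that $\sum_{v\le x}(\#\varphi^{-1}(v))^\sigma\ll_\sigma F(x)$, and Lemma~\ref{lem:propagate} with $\cR=\{1\}$ gives $V(x)\gg F(x)$. The proof of Theorem~\ref{thm:tail} then applies without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
In this proof $q$ denotes a prime power, and $R_q$ is the number of invariant factors of~$G$ divisible by~$q$. Fix a small $\ep>0$, and take $h$ as in Proposition~\ref{prop:model}. At a cost of $O(\ep)$ in total variation, we may assume that $G=U(n)$ with $n=p_0\cdots p_Lr$ uniform in~$\cT$. By the count of $p_0$ preceding~\eqref{eq:cell}, at a further cost of $o(1)$ we may assume that each possible~$n_1$ has probability proportional to $1/\varphi(n_1)$. Conditionally on $r$ and~$m$, the primes $p_1,\dots,p_L$ are then independent, and $p_i$ takes the value $p\in\cP_{m_i}$ with probability proportional to $1/(p-1)$.

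The probability of a given~$r$ is $\ll\vol\Delta(r)/(Z\varphi(r))$, so $r$ is bounded in probability by Lemma~\ref{lem:volume}. Uniformly in~$q$,
\[
R_q=S_q+O(\Omega(r)+1),\qquad\text{where}\qquad S_q=\#\{1\le i\le L\colon q\mid p_i-1\}.
\]
The number of invariant factors is $\max_qR_q=L+O(\Omega(r)+1)$. As $\ep$ is arbitrary, this proves~(a).

Fix a positive integer~$W$. By Mertens's theorem for arithmetic progressions, the law of $p_i$ modulo~$W$ is within $O_W(e^{-m_i})$ of the uniform law on $U(W)$. The $m_i$ are distinct, so we can couple these residues to independent uniform ones with a bounded expected number of disagreements. By the multivariate central limit theorem, the variables $(R_q-\theta/\varphi(q))/\sqrt\theta$ with $q\mid W$ converge jointly to the~$X_q$.

For large~$q$ we use the estimate
\[
\sum_{p\le y,\ q\mid p-1}\frac1p=\frac{\log_2y+O(\log q)}{\varphi(q)},
\]
which holds uniformly for $y\ge3$ \cite[Remark~1 after Theorem~1]{Pom}. It shows that $q\mid p_i-1$ with probability $O((\log q)/q)$. The expectation of $S_q(S_q-1)$ is therefore $O(L^2(\log q)^2/q^2)$. For fixed $\delta>0$, the event $S_q\ge\delta L$ thus has probability $O_\delta((\log q)^2/q^2)$, which is summable in~$q$. Combining this with the previous paragraph, we find that
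\[
\sup_q\Bigl|\frac{R_q}\theta-\frac1{\varphi(q)}\Bigr|\to0\qquad\text{in probability}.
\]
Since $\ep$ is arbitrary, this limit and the joint central limit theorem both hold for the original uniform choice of~$G$.

Now list the prime powers as $q_1,q_2,\dots$ in decreasing order of~$R_q$. With probability tending to~$1$, any fixed initial segment of this list agrees with $(\tq_i)$, up to exchanging prime powers with equal totients. Two such prime powers $q,q'$ are coprime and exceed~$2$, so $X_q-X_{q'}$ has positive variance. Hence the $R_q$ also decrease strictly along that segment with probability tending to~$1$.

The $j$th largest invariant factor of~$G$ is $\lcm\{q\colon R_q\ge j\}$. On the event just described, the $i$th smallest distinct invariant factor is therefore $\lcm[q_1,\dots,q_i]$, which lies in~$\sif_i$, and it occurs $R_{q_i}-R_{q_{i+1}}$ times. This proves~(b), and (c) follows from the continuous mapping theorem.
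\end{proof}

\appendix
\section{Consolidated notation}\label{app:notation}

Throughout, $B=\log_2x$, $\theta=2C(\log_3x-\log_4x)$, and $Z=F(x)(\log x)/x$. The remaining notation is defined in the following places.

\begin{center}
\begin{tabular}{ll}
$a_j$, $g_j$, $\rho$, $\lambda$, $\gamma$, $\kappa$, $C$, $D$ & Definition~\ref{def:constants}\\
heights $u_i$, tails $n_i$, and the sets $\cP_m$ & Definition~\ref{def:heights}\\
least moduli $\cM$, and $\Phi_w$, $\beta(r)$ & Definition~\ref{def:Phi}\\
$s(n)$, $\Sigma(n)$, $N_n(m)$ & Definition~\ref{def:slack}\\
$\cC(x)$, $A_\cC(G)$, $\|\cC\|_x$, negligible & Definition~\ref{def:norm}\\
lean & Definition~\ref{def:lean}\\
$k_0$, $z$, large, normal, regular & Definition~\ref{def:regular}\\
admissible, sparse, rigid, $\cE$, $\cF$ & Definition~\ref{def:admissible}\\
$\cD_K$, $d_i$, $Q(m)$, balanced & Definition~\ref{def:simplex}\\
$\Delta(r)$, $\Gamma(r)$, $\cT$ & Definition~\ref{def:good}
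\end{tabular}
\end{center}

\end{document}
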